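\documentclass[12pt]{iopart}

\usepackage{amsfonts}

\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\e{\epsilon}
\def\Det{\mathrm{Det}\,}

\begin{document}

\title[A null vector proof of the Gaudin domain wall determinant]{On a null vector proof of the determinant representation of Gaudin models' partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faribault and Schuricht expressed the domain wall partition function of the rational spin-$\frac{1}{2}$ Gaudin model, which is the permanent of a Cauchy matrix, as a determinant depending on the rapidities only through the variables $\Lambda(\e_i)$. We give a short direct proof, valid for arbitrary rapidities. A partial fraction expansion shows that their matrix has a null vector as soon as any rapidities are left out. An alternating sum over the subsets of the rapidities therefore reduces to the determinant, while a count of degrees shows that it equals the permanent. The proof needs no induction, no limits and no identity for Cauchy matrices. The formulas for scalar products and form factors follow, and the same two steps give an $N\times N$ determinant for $N$ spins of arbitrary lengths.
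\end{abstract}

\section{Introduction}

An eigenstate of a rational Gaudin model \cite{gaudin} can be specified either by its rapidities or by the variables $\Lambda(\e_i)$ which fix the eigenvalues of the conserved charges. The latter solve quadratic equations and are much easier to compute \cite{babelon,solver}. Faribault and Schuricht \cite{FS} showed that they also determine overlaps, scalar products and the form factors of $S^\pm_i$. These results all rest on one theorem, equation (\ref{main}) below, which writes the partition function with domain wall boundary conditions as a determinant. It was later extended to spin-boson models \cite{TF}, to XXZ models \cite{XXZ} and to models containing one spin of arbitrary length \cite{FTM}.

We know of two earlier lines of proof. The original one \cite{FS}, adapted in \cite{TF,FTM}, is an induction in which both sides are compared as rational functions of one rapidity. The second is credited to De Nardis in \cite{FTM} and is worked out by Claeys, Van Neck and De Baerdemacker \cite{CVD}; see also \cite{KCD}. It takes as input Borchardt's identity \cite{borchardt,singer}, which already expresses the permanent as a ratio of determinants, and evaluates that ratio with the explicit inverse of the Cauchy matrix.

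The observation of this paper is that the whole theorem follows from the fact that the determinant vanishes when there are too few rapidities. Both tools involved are classical. The vanishing is a form of the rule for differentiating a Lagrange interpolant at its nodes \cite{BT}. The alternating sum which exploits it is the one in Ryser's formula for the permanent \cite{ryser}, and is also familiar from the polynomial method in combinatorics \cite{AF,alon}. What we have not found in the literature is their combination into a proof of (\ref{main}). Each takes a few lines and is proved here, so that the argument relies on no cited result.

Section \ref{aba} fixes the notation. The theorem is stated and proved in Section \ref{pf}, which ends with a comparison to the earlier proofs. Sections \ref{sp} and \ref{ff} recover the scalar products and form factors, and Section \ref{app} applies the argument to two more general partition functions.

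\section{Algebraic Bethe Ansatz}
\label{aba}

Consider $N$ spins $\frac{1}{2}$ with pairwise distinct parameters $\e_1,\dots,\e_N$. Bethe states, and dual states built on the opposite pseudo-vacuum, are defined by
\bea
B(u)=\sum_{i=1}^N\frac{S^+_i}{u-\e_i},
\nonumber\\
|\lambda_1\dots\lambda_M\rangle=\prod_{k=1}^M B(\lambda_k)\,|\!\downarrow\dots\downarrow\rangle,
\qquad
\langle\mu_1\dots\mu_L|=\langle\uparrow\dots\uparrow\!|\prod_{k=1}^L B(\mu_k).
\label{states}
\eea
The rapidities are any complex numbers different from the poles $\e_i$. They may coincide with one another, and they are not assumed to solve the Bethe equations. To a list of rapidities we attach the function
\bea
\Lambda(z)=\sum_{k}\frac{1}{z-\lambda_k},
\eea
written $\Lambda^\lambda$ or $\Lambda^\mu$ when two lists are present.

The $S^+_i$ commute and square to zero. Expanding the product in (\ref{states}), the overlap with the basis state $|\e_{i_1}\dots\e_{i_M}\rangle=S^+_{i_1}\cdots S^+_{i_M}|\!\downarrow\dots\downarrow\rangle$ is therefore the permanent
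\bea
Z\equiv\langle\e_{i_1}\dots\e_{i_M}|\lambda_1\dots\lambda_M\rangle
=\sum_{\sigma}\prod_{a=1}^M\frac{1}{\lambda_{\sigma(a)}-\e_{i_a}},
\label{perm}
\eea
where $\sigma$ runs over the permutations of $\{1,\dots,M\}$.

\section{Partition function}
\label{pf}

Relabel the spins so that $i_a=a$. The theorem of \cite{FS} states that, for every $M\ge1$ and arbitrary rapidities,
\bea
Z=\Det J,\qquad
J_{ab}=\left\{\begin{array}{cc}
\displaystyle\sum_{c=1(\ne a)}^M\frac{1}{\e_a-\e_c}-\Lambda(\e_a) & a=b\\[3ex]
\displaystyle\frac{1}{\e_a-\e_b} & a\ne b
\end{array}\right. .
\label{main}
\eea

To prove it, give each rapidity a weight $t_k$: let $J(t)$ be the matrix $J$ with $-\Lambda(\e_a)$ replaced by
\bea
X_a(t)=\sum_{k}\frac{t_k}{\lambda_k-\e_a},
\label{X}
\eea
so that $J(1,\dots,1)=J$. We evaluate in two ways the sum
\bea
\Sigma=\sum_{t\in\{0,1\}^M}(-1)^{M-t_1-\dots-t_M}\,\Det J(t).
\label{sum}
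\eea

{\it First, $\Sigma=\Det J$.} Take $t\in\{0,1\}^M$ other than $(1,\dots,1)$. The numerator of the following function has degree less than $M$, so it has a partial fraction expansion
\bea
f(z)=\frac{\prod_{k}(z-\lambda_k)^{t_k}}{\prod_{c=1}^M(z-\e_c)}=\sum_{b=1}^M\frac{r_b}{z-\e_b},
\label{partial}
\eea
with $r\ne0$ because $f\ne0$. At $z=\e_a$ the function $(z-\e_a)f(z)$ equals $r_a$. Computing its derivative there, logarithmically from the product and termwise from the sum, gives
\bea
r_a\left(-X_a(t)-\sum_{c\ne a}\frac{1}{\e_a-\e_c}\right)=\sum_{b\ne a}\frac{r_b}{\e_a-\e_b}.
\label{null}
\eea
This says $J(t)\,r=0$. Hence only the term $t=(1,\dots,1)$ contributes to (\ref{sum}).

{\it Second, $\Sigma=Z$.} The polynomial $\Det J(t)$ has total degree at most $M$. A monomial in which some $t_k$ is absent cancels in (\ref{sum}) between $t_k=0$ and $t_k=1$. The only other monomial is $t_1\cdots t_M$, so $\Sigma$ is its coefficient. Since $t$ enters only on the diagonal, the part of $\Det J(t)$ of degree $M$ is $X_1(t)\cdots X_M(t)$, and the coefficient of $t_1\cdots t_M$ in this product is (\ref{perm}). This proves (\ref{main}).

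\medskip

As an illustration, for $M=2$ one has
\bea
\Det J(t)=t_1t_2\,Z+\sum_{k=1}^2\frac{t_k(t_k-1)}{(\lambda_k-\e_1)(\lambda_k-\e_2)},
\eea
which vanishes at three corners of the unit square and equals $Z$ at the fourth.

We can now compare with the earlier proofs. The inductive proof derives a recursion for $Z$, computes the residues of $\Det J$ in $\lambda_M$, and recognizes the resulting minors as smaller determinants of the same form. This determines $\Det J-Z$ only up to a term independent of $\lambda_M$, so one must also check that $\Det J$ vanishes at infinity. That check is left implicit in the arXiv text of \cite{FS}. It is listed as a separate condition in \cite{FTM}, where symmetry reduces it to the case in which all rapidities are infinite. Now sending $\lambda_k$ to infinity is the same as setting $t_k=0$. Thus (\ref{null}) is this final check, made for all subsets at once, and the count of degrees shows that the recursion, the minors and the induction can then all be dropped.

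The other proof starts from Borchardt's identity
\bea
Z\;\Det\!\left[\frac{1}{\lambda_k-\e_a}\right]=\Det\!\left[\frac{1}{(\lambda_k-\e_a)^2}\right],
\eea
which needs a proof of its own. It then requires the inverse of the Cauchy matrix, the evaluation of a matrix product and, when rapidities coincide, a passage to the limit. None of these is used above.

The second representation given in \cite{FS}, in terms of the rapidities, is a special case of the first. Indeed (\ref{perm}) is unchanged by $(\e,\lambda)\to(-\lambda,-\e)$. For pairwise distinct rapidities, (\ref{main}) therefore also gives $Z=\Det\bar J$ with
\bea
\bar J_{ab}=\left\{\begin{array}{cc}
\displaystyle\sum_{c=1}^M\frac{1}{\lambda_a-\e_c}-\sum_{c=1(\ne a)}^M\frac{1}{\lambda_a-\lambda_c} & a=b\\[3ex]
\displaystyle-\frac{1}{\lambda_a-\lambda_b} & a\ne b
\end{array}\right. .
\eea

\section{Scalar products}
\label{sp}

The formulas of this section and the next are due to \cite{FS}. We include their short derivations to show that they need nothing beyond (\ref{main}).

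By (\ref{states}), the scalar product of a dual state and a Bethe state is a partition function on all $N$ spins, whose rapidities are the $\mu_k$ and the $\lambda_k$ taken together. Its function $\Lambda$ is $\Lambda^\mu+\Lambda^\lambda$, so that
\bea
\langle\mu_1\dots\mu_{N-M}|\lambda_1\dots\lambda_M\rangle=\Det K,
\nonumber\\
K_{ab}=\left\{\begin{array}{cc}
\displaystyle\sum_{c=1(\ne a)}^N\frac{1}{\e_a-\e_c}-\Lambda^\lambda(\e_a)-\Lambda^\mu(\e_a) & a=b\\[3ex]
\displaystyle\frac{1}{\e_a-\e_b} & a\ne b
\end{array}\right. .
\label{scalar}
\eea
Neither state has to be an eigenstate. The normalization formula of \cite{FS} is the case $\Lambda^\mu(\e_a)=\Lambda^\lambda(\e_a)-2/g$, which is the relation found there between the two representations of one eigenstate in the field $1/g$.

\section{Form factors}
\label{ff}

\subsection{$S^\pm_i$ form factors}

Since $(S^+_i)^2=0$, a factor $S^+_i$ removes the $i$th term from every $B(u)$ and flips spin $i$ itself. What is left is a partition function on the other $N-1$ spins, and (\ref{main}) gives
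\bea
\langle\mu_1\dots\mu_{N-M-1}|S^+_i|\lambda_1\dots\lambda_M\rangle=\Det K^{(i)}.
\label{plus}
\eea
Here $K^{(i)}$ is defined as in (\ref{scalar}), with the value $i$ excluded for each of $a$, $b$ and $c$. Hermitian conjugation gives the form factors of $S^-_i$.

\subsection{$S^z_i$ form factors}

Moving $S^z_i$ to the right with $[S^z_i,B(u)]=S^+_i/(u-\e_i)$ yields
\bea
S^z_i|\lambda_1\dots\lambda_M\rangle=-\frac{1}{2}|\lambda_1\dots\lambda_M\rangle
+\sum_{k=1}^M\frac{S^+_i|\lambda_1\dots\hat\lambda_k\dots\lambda_M\rangle}{\lambda_k-\e_i},
\eea
where the hat marks an omitted rapidity. (The denominator appears with the opposite sign in the arXiv text of \cite{FS}; the case $N=M=1$ confirms the sign given here.) Applying $\langle\mu_1\dots\mu_{N-M}|$ expresses the form factor through one determinant (\ref{scalar}) and $M$ determinants (\ref{plus}).

\section{Applications}
\label{app}

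The proof of (\ref{main}) used only a null vector and the leading part of a determinant. We give two further settings in which both are available.

\subsection{More rapidities than spins}

In spin-boson models one meets the $M\times M$ matrix (\ref{main}) with $\Lambda$ built from $n\ge M$ rapidities. Tschirhart and Faribault \cite{TF} found that
\bea
\Det J=\sum_{I\subseteq\{1,\dots,n\},\ |I|=M}Z_I,
\label{rect}
\eea
where $Z_I$ is the permanent (\ref{perm}) formed from the $\lambda_k$ with $k\in I$.

To see this, use $n$ weights in (\ref{X}). On $\{0,1\}^n$ we have $t_k^2=t_k$, so that $\Det J(t)=\sum_{|I|\le M}c_I\prod_{k\in I}t_k$ there. Take a smallest set $I$ with $c_I\ne0$, if there is one. At the indicator vector of $I$ the determinant equals $c_I$. By (\ref{null}) it vanishes whenever fewer than $M$ weights equal $1$, so $|I|=M$. Thus only sets of size $M$ contribute. For these, $c_I$ is the coefficient of $\prod_{k\in I}t_k$ in $X_1(t)\cdots X_M(t)$, namely $Z_I$. Setting every $t_k=1$ gives (\ref{rect}).

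\subsection{Spins of arbitrary length}

Let spin $a$ now have length $m_a/2$ with $m_a\ge1$, and take $\Omega=m_1+\dots+m_N$ rapidities. Define the partition function $\tilde Z$ by
\bea
\prod_{k=1}^\Omega B(\lambda_k)=\tilde Z\,\prod_{a=1}^N(S^+_a)^{m_a}.
\eea
It is the sum of $\prod_k(\lambda_k-\e_{\phi(k)})^{-1}$ over the maps $\phi$ taking each value $a$ exactly $m_a$ times. Equivalently, it is the coefficient of $t_1\cdots t_\Omega$ in $\prod_a X_a(t)^{m_a}/m_a!$. An $N\times N$ determinant for it was obtained in \cite{FTM} when all spins but one have length $\frac{1}{2}$.

For arbitrary lengths, define $h_{a,j}(t)$ by the power series
\bea
\sum_{j\ge0}h_{a,j}(t)\,u^j=\prod_{k=1}^\Omega\left(1+\frac{u}{\e_a-\lambda_k}\right)^{t_k}\prod_{c\ne a}\left(1+\frac{u}{\e_a-\e_c}\right)^{-m_c},
\label{h}
\eea
and introduce the $N\times N$ matrix
\bea
\tilde J_{ab}(t)=\left\{\begin{array}{cc}
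-h_{a,m_a}(t) & a=b\\[1ex]
\displaystyle\sum_{j=0}^{m_b-1}\frac{h_{b,j}(t)}{(\e_a-\e_b)^{m_b-j}} & a\ne b
\end{array}\right. .
\eea
We claim that
\bea
\tilde Z=(-1)^{\Omega-N}\,\Det\tilde J(1,\dots,1).
\label{higher}
\eea
At $t=(1,\dots,1)$ the first product in (\ref{h}) is $\exp\sum_{p\ge1}\Lambda^{(p-1)}(\e_a)u^p/p!$. The rapidities therefore enter (\ref{higher}) only through $\Lambda$ and its first $m_a-1$ derivatives at each $\e_a$. When every $m_a=1$, the formula is (\ref{main}).

First take $t\in\{0,1\}^\Omega$ other than $(1,\dots,1)$, and let $f(z)=\prod_k(z-\lambda_k)^{t_k}/\prod_c(z-\e_c)^{m_c}$. By (\ref{h}), its Laurent series at $\e_a$ is $r_a\sum_{j\ge0}h_{a,j}(t)(z-\e_a)^{j-m_a}$ for some $r_a\ne0$. As $f$ vanishes at infinity, it is the sum of its principal parts:
\bea
f(z)=\sum_{b=1}^N r_b\sum_{j=0}^{m_b-1}\frac{h_{b,j}(t)}{(z-\e_b)^{m_b-j}}.
\eea
Comparing the constant terms of the Laurent series at each $\e_a$ gives $\tilde J(t)\,r=0$.

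Second, the binomial series shows that $h_{a,j}(t)$ is a polynomial in $t$ of degree $j$, with leading part $(-X_a(t))^j/j!$. In column $b$ of $\tilde J(t)$, the diagonal entry thus has degree $m_b$ and the other entries have smaller degree. Hence $\Det\tilde J(t)$ has degree $\Omega$, with leading part $(-1)^{\Omega-N}\prod_aX_a(t)^{m_a}/m_a!$. Its alternating sum over $\{0,1\}^\Omega$, formed as in (\ref{sum}), therefore equals both $\Det\tilde J(1,\dots,1)$ and $(-1)^{\Omega-N}\tilde Z$. This proves (\ref{higher}).

\section{Conclusions}

Once its rapidities are given weights, the determinant of Faribault and Schuricht becomes a polynomial of degree $M$ which vanishes at every vertex of the cube $\{0,1\}^M$ other than $(1,\dots,1)$. Its value at that vertex can then be read off from its leading part, where it appears as the Cauchy permanent. The only computation needed is one derivative of a partial fraction expansion. This proves the representation for arbitrary rapidities, and with it the formulas for scalar products and form factors. The same reasoning covers additional rapidities and spins of any length.

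\end{document}
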